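\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\ssl}{\mathfrak{sl}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal bounds and coefficient fields\\ for the shuffle exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract: Bacher proved that the exponential $\exp_!$ of the shuffle
algebra and its inverse $\log_!$ preserve rationality and algebraicity over
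subfields of $\overline\F_p$, with doubly exponential bounds for $\exp_!$.
We replace his four bounds by optimal ones. The exponential of a rational
series of complexity $n\ge2$ has maximal complexity $p^n$. Over $\F_q$,
$q=p^e$, the exponential of a series whose $p$-kernel has dimension $n\ge4$
has a $p$-kernel of maximal dimension $p^n\lcm(e,q^{n-1}-1)$. The rational
theorem holds over every commutative ring of positive characteristic. The
algebraic theorem extends to automatic sequences modulo prime powers, but
fails over every field not algebraic over $\F_p$. More generally, we find all
substitutions which preserve algebraicity over a given field of
characteristic $p$.}

\section{Introduction}

The identity
\begin{equation}\label{bell}
\frac1{k!}\Big(\sum_{i\ge1}\alpha_i\frac{X^i}{i!}\Big)^k=
\sum_{i\ge0}\Big(\sum_{\Pi}\prod_{I\in\Pi}\alpha_{|I|}\Big)\frac{X^i}{i!}\ ,
\end{equation}
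where $\Pi$ runs over the partitions of $\{1,\dots,i\}$ into $k$ non-empty
blocks, shows that exponential generating series can be composed without
dividing their coefficients. This goes back to Hurwitz \cite{Hu}. Let $\K$ be
a commutative ring and let $A=\sum\alpha_iX^i$ be an ordinary series in
$\m=X\K[[X]]$. We denote by $A^{[k]}$ the series obtained from the right-hand
side of (\ref{bell}) by writing $X^i$ in place of $X^i/i!$. Every series
$F=\sum\phi_kX^k\in\K[[X]]$ then defines a substitution map
$$F_!:\m\longrightarrow\K[[X]],\qquad F_!(A)=\sum_{k\ge0}\phi_kA^{[k]}\ .$$
The series $F=1/(1-X)$ gives a bijection $\exp_!:\m\to1+\m$, with inverse
$$\log_!(1+A)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,A^{[k]}\ .$$
In positive characteristic the last sum is finite.

Fliess \cite{Fl} showed that the shuffle product, which corresponds to the
product of exponential generating series, preserves rational and algebraic
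series over $\overline\F_p$. Bacher \cite[Theorems 1.1 and 1.3]{B} proved
that, over a subfield of $\overline\F_p$, a series $A\in\m$ is rational
(respectively algebraic) if and only if $\exp_!(A)$ is. He had conjectured
this in \cite{B0}. Our first two theorems determine how far these statements
extend.

\begin{thm}\label{thmrat}
Let $\K$ be a commutative ring of positive characteristic. For
$F\in\K[[X]]$ the following are equivalent:

(i) $F_!(A)$ is rational for every rational $A\in\m$.

(ii) $F$ is rational.
\end{thm}

\begin{thm}\label{thmalg}
Let $\K$ be a field of characteristic $p>0$. For $F\in\K[[X]]$ the following
are equivalent:

(i) $F_!(A)$ is algebraic for every algebraic $A\in\m$.

(ii) $F$ is a polynomial, or $F$ is rational and $\K$ is algebraic over $\F_p$.
\end{thm}

\begin{cor}
Let $\K$ be a field of characteristic $p$. A series $A\in\m$ is rational if
and only if $\exp_!(A)$ is rational. If $\exp_!(A)$ is algebraic, then $A$ is
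algebraic. The converse holds for all $A\in\m$ if and only if
$\K\subset\overline\F_p$.
\end{cor}

\begin{exple}
If $t$ is transcendental over $\F_p$, the series
$t\sum_{i\ge0}X^{(p+1)p^{2i}}$ is algebraic over $\F_p(t)(X)$ and its
exponential is not; see the proof of Theorem \ref{thmalg}.
\end{exple}

Over a finite field of characteristic $p$, algebraic series are the same as
$p$-automatic series. In this form Bacher's theorem remains true modulo
prime powers.

\begin{thm}\label{thmring}
Let $\K$ be a finite commutative ring whose characteristic is a power of $p$,
for instance $\Z/p^k\Z$. A series $A\in\m$ is $p$-automatic if and only if
$\exp_!(A)$ is $p$-automatic. In this case $F_!(A)$ is $p$-automatic for every
rational $F$.
\end{thm}

Our main results are quantitative. As in \cite{B}, we set
$\|f/g\|=\max(1+\deg f,\deg g)$ for a reduced fraction $f/g$. The
{\it $p$-kernel} $\cK(C)$ of $C=\sum\gamma_iX^i$ is the linear span of the
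series $\sum_i\gamma_{p^fi+k}X^i$ with $f\ge0$ and $0\le k<p^f$, and
$\kappa(C)$ is its dimension.

\begin{thm}\label{thmrateff}
Over any field of characteristic $p$, rational series $A\in\m$ and
$B\in1+\m$ with $\|A\|=\|B\|=n$ satisfy
$$\|\exp_!(A)\|\le p^n\qquad\hbox{and}\qquad
\|\log_!(B)\|\le\binom{n+p-1}p-n+2\ .$$
For every $p$ and every $n\ge2$, both bounds are attained over $\F_p$.
\end{thm}

\begin{thm}\label{thmalgeff}
Let $q=p^e$ and $n\ge3$, with $(q,n)\ne(2,3)$. Over $\F_q$, algebraic series
$A\in\m$ and $B\in1+\m$ with $\kappa(A)=\kappa(B)=n$ satisfy
$$\kappa(\exp_!(A))\le p^n\lcm(e,q^{n-1}-1)\qquad\hbox{and}\qquad
\kappa(\log_!(B))\le\binom{n+p-1}p+2\ .$$
For every such pair $(q,n)$, both bounds are attained.
\end{thm}

For $n\le2$ and for $(q,n)=(2,3)$ we prove $\kappa(\exp_!(A))\le(pq)^n$ and
the same bound for $\log_!$, but we do not claim optimality.

The bounds for $\exp_!$ in \cite[Theorems 1.5 and 1.6]{B} are $p^{q^n}$ in
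the rational case and $q^{n-1}p^{q^n}$ in the algebraic case. For $q=2$ and
$n=4$ the latter is $2^{19}$, while the true maximum is $112$. The bounds for
$\log_!$ in \cite[Proposition 7.1]{B} are $1+\binom{n+p-1}p$ and
$1+4\kappa(B-1)\binom{n+p-2}{p-1}$. For $p=2$, our last bound appears without
proof in \cite{B0}, with the additive constant $1$ where $2$ is needed. We
know of no later improvement of these estimates.

Theorem \ref{thmrat} and the upper bounds in Theorem \ref{thmrateff} are the
easy part of this paper. They follow from Bacher's method, once the dimension
of a finitely generated shuffle algebra is bounded by counting monomials.
Recurrences modulo integers for particular series, such as those of the Bell
and tangent numbers, are classical; see Gessel \cite{G}. The algebraic case
needs more. We control the coefficients of $\exp_!(A)$ at multiples of $p^f$
by the orbit of an explicit $\F_p$-linear map, and we prove optimality by
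finding an action of the Lie algebra $\ssl_n$ on the $p$-kernel.

Sections \ref{sectrat}--\ref{sectlog} recall known facts and prepare the
necessary identities. Section \ref{sectproofs} proves the upper bounds and
Theorems \ref{thmrat}, \ref{thmalg} and \ref{thmring}. Section \ref{sectopt}
proves optimality. Section \ref{sectnc} treats non-commuting variables.

\section{Rational, algebraic and automatic series}\label{sectrat}

For $C=\sum\gamma_iX^i$ and $0\le r<p$ we set
$$\epsilon(C)=\gamma_0,\qquad\tau C=\sum_i\gamma_{i+1}X^i,\qquad
\Lambda_rC=\sum_i\gamma_{pi+r}X^i,\qquad\sigma=\Lambda_0\ .$$
Thus $\Lambda_r=\sigma\tau^r$ and $\tau\sigma=\sigma\tau^p$. The $p$-kernel
$\cK(C)$ is the smallest subspace containing $C$ and stable under the
{\it sections} $\Lambda_r$.

A series over a commutative ring is {\it rational} if it equals $f/g$ for
polynomials $f,g$ with $g(0)=1$. Equivalently, it is killed by a monic
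polynomial in $\tau$. By the Cayley--Hamilton theorem, this holds if and only
if it lies in a finitely generated $\tau$-stable module. Over a field,
$\|C\|$ is the dimension of the span of $C,\tau C,\tau^2C,\dots$. Neither
$\|C\|$ nor $\kappa(C)$ changes under field extensions.

Over a perfect field of characteristic $p$ we also use the semilinear
operators $\tL_rC=\sum_i\gamma_{pi+r}^{1/p}X^i$. The following theorem is due
to Christol \cite{Ch} for finite fields, and to Sharif and Woodcock \cite{SW}
and Harase \cite{Ha} in general; see also \cite{DL}.

\begin{thm}\label{christol}
Over a perfect field of characteristic $p$, a series is algebraic if and only
if it lies in a finite-dimensional subspace of $\K[[X]]$ stable under
$\tL_0,\dots,\tL_{p-1}$.
\end{thm}

Algebraicity is unaffected by passing to the perfect closure. An algebraic
series over $\overline\F_p$ has its coefficients in a finite field
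\cite[Corollary 2.3]{B}.

A series over a finite ring is {\it $p$-automatic} if it lies in a finite set
stable under all $\Lambda_r$. Over $\F_q$ this is equivalent to algebraicity,
and to $\kappa(C)<\infty$. Automaticity is preserved by coefficientwise
operations on finitely many series, and $C$ is automatic if and only if
$\tau C$ is; see \cite{AS}.

\section{The shuffle algebra}\label{sectshuffle}

The shuffle product of $\sum\alpha_iX^i$ and $\sum\beta_jX^j$ is
$\sum_{i,j}\binom{i+j}i\alpha_i\beta_jX^{i+j}$. It is commutative and
associative. {\it From now on, products and powers of series in $X$ are
shuffle products.} The monomials $X^i$ and the geometric series
$1/(1-\lambda X)$ keep their usual meaning.

The shift $\tau$ is a derivation for this product. For $A,A'\in\m$ and
$C\in\K[[X]]$ we have
\begin{equation}\label{dp}
\begin{gathered}
A^k=k!\,A^{[k]},\qquad(CA)^{[k]}=C^kA^{[k]},\qquad
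\tau A^{[k]}=A^{[k-1]}\,\tau A,\\
(A+A')^{[k]}=\sum_{i+j=k}A^{[i]}A'^{[j]}\ .
\end{gathered}
\end{equation}
Indeed, these are polynomial identities with integer coefficients, and they
are clear over $\mathbb Q$.

Suppose that $\K$ is a field of characteristic $p$. Then (\ref{dp}) gives
\begin{equation}\label{frob}
C^p=\epsilon(C)^p\ .
\end{equation}
Lucas's congruence shows that $\sigma$ is multiplicative. Hence
\begin{equation}\label{leibniz}
\Lambda_r(CC')=\sum_{j=0}^r\binom rj(\Lambda_jC)(\Lambda_{r-j}C')\ ,
\end{equation}
and likewise for $\tL_r$ if $\K$ is perfect. In particular, products of
algebraic series are algebraic, by Theorem \ref{christol}.

For a subspace $V$ of $\K[[X]]$, let $\cR(V)$ be the unital algebra generated
by $V$, and let $V^{(p)}$ be the span of $1$ and of all products of $p$
elements of $V$. We call a monomial of degree $p$ {\it mixed} if it is not
the $p$-th power of a variable.

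\begin{lem}\label{lemdim}
If $\dim V=n$, then $\dim\cR(V)\le p^n$ and
$\dim V^{(p)}\le\binom{n+p-1}p-n+1$. Stability under $\tau$, under all
$\Lambda_r$, or under all $\tL_r$ passes from $V$ to $\cR(V)$ and $V^{(p)}$.
\end{lem}

\begin{proof}
Fix a basis of $V$. By (\ref{frob}), $\cR(V)$ is spanned by the monomials
with all exponents less than $p$, and $V^{(p)}$ is spanned by $1$ and the
mixed monomials. Stability follows from the Leibniz rules.
\end{proof}

Formula (\ref{leibniz}) fails modulo $p^2$. The following substitute uses a
standard argument for rational functions modulo prime powers, cf.\ \cite{DL}.

\begin{lem}\label{lemauto}
Over a finite commutative ring of characteristic $p^k$, the product of two
$p$-automatic series $\sum\alpha_iX^i$ and $\sum\beta_jX^j$ is $p$-automatic.
\end{lem}

\begin{proof}
The sections of a double sequence $w$ are $w_{ab}(i,j)=w(pi+a,pj+b)$ for
$0\le a,b<p$. In the ordinary power series ring $\K[[x,y]]$, put $Q=1-x-y$
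and $s=p^{k-1}$. Then $Q^{ps}=Q(x^p,y^p)^s$, so that
$$P/Q^s=PQ^{(p-1)s}/Q(x^p,y^p)^s\ .$$
The finite set of fractions $P/Q^s$ with $\deg P\le s$ is therefore stable
under sections. It contains $1/Q=\sum\binom{i+j}ix^iy^j$. Hence the double
sequence $\binom{i+j}i\alpha_i\beta_j$ lies in a finite set $\mathcal W$
stable under sections.

Put $S_w(l)=\sum_{i+j=l}w(i,j)$, so that $S_w(-1)=0$. For $-1\le r<p$ we have
$$S_w(pl+r)=\sum_{a+b=r}S_{w_{ab}}(l)+\sum_{a+b=r+p}S_{w_{ab}}(l-1)\ .$$
Thus the sequences $S_w(l)$ and $S_w(l-1)$, for $w\in\mathcal W$, span a
finite module stable under sections. It contains the product.
\end{proof}

\section{Sections of the exponential}\label{sectexp}

By (\ref{dp}), $\exp_!$ takes sums to products, and
\begin{equation}\label{chain}
\tau\big(F_!(A)\big)=(\tau F)_!(A)\,\tau A,\qquad
\tau\log_!(B)=B^{-1}\tau B\ .
\end{equation}
By induction on $r$ we get
\begin{equation}\label{faa}
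\tau^r\exp_!(A)=\exp_!(A)\sum_\Pi\prod_{I\in\Pi}\tau^{|I|}A\ ,
\end{equation}
where $\Pi$ runs over all partitions of $\{1,\dots,r\}$. In the rest of this
section and in the next, $\K$ is a field of characteristic $p$.

\begin{prop}\label{propsigma}
For $A=\sum\alpha_iX^i\in\m$ we have
$$\sigma\exp_!(A)=\exp_!(\sigma A+\alpha_1^pX)\ .$$
\end{prop}

\begin{proof}
Put $E=\exp_!(A)$. A cyclic permutation of order $p$ fixes only the two
trivial partitions of $\{1,\dots,p\}$. So (\ref{faa}) and (\ref{frob}) give
$\tau^pE=E\cdot(\tau^pA+\alpha_1^p)$. Applying $\sigma$, we obtain
$$\tau(\sigma E)=(\sigma E)\,\tau(\sigma A+\alpha_1^pX)\ .$$
This equation and the constant term $1$ determine $\sigma E$ recursively, and
$\exp_!(\sigma A+\alpha_1^pX)$ is a solution.
\end{proof}

\begin{rem}
The expression for $\tau^pE$ is the classical formula for the $p$-curvature
of a first-order differential equation; see \cite{BCR}. The term
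$\alpha_1^pX$ is missing from the corresponding identity in Section 7 of the
arXiv version of \cite{B}. It cannot be dropped, since $\sigma X=0$ while
$\sigma$ fixes $\exp_!(X)=1/(1-X)$. This term is responsible for the
appearance of $e$ in Theorem \ref{thmalgeff}.
\end{rem}

Define
\begin{equation}\label{defAf}
c_0=0,\qquad c_{f+1}=(c_f+\alpha_{p^f})^p,\qquad A_f=\sigma^fA+c_fX\ .
\end{equation}
Proposition \ref{propsigma} says that $\sigma\exp_!(A_f)=\exp_!(A_{f+1})$.

\begin{cor}\label{corker}
We have $\cK(\exp_!(A))\subset\sum_{f\ge0}\exp_!(A_f)\,\cR(\cK(A))$.
\end{cor}

\begin{proof}
Put $\cR=\cR(\cK(A))$. For $1\le j<p$ we have
$\Lambda_jA_f\in\cK(A)+\K\subset\cR$. Applying $\sigma$ to (\ref{faa}) gives
$\Lambda_r\exp_!(A_f)\in\exp_!(A_{f+1})\cR$ for $0\le r<p$. By
(\ref{leibniz}), every $\Lambda_r$ maps $\exp_!(A_f)\cR$ into
$\exp_!(A_{f+1})\cR$.
\end{proof}

The next lemma will count the distinct series $A_f$.

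\begin{lem}\label{lemorbit}
Let $U$ be a vector space of dimension $m\ge2$ over $\F_q$, where $q=p^e$ and
$q^m>4$. Let $S$ be an endomorphism of $U$ and $\ell$ a linear form on $U$.
Every orbit of the $\F_p$-linear map
$$\Psi:U\oplus\F_q\longrightarrow U\oplus\F_q,\qquad
\Psi(u,c)=\big(Su,(c+\ell(u))^p\big)$$
has at most $\lcm(e,q^m-1)$ elements.
\end{lem}

\begin{proof}
Write the characteristic polynomial of $S$ as $z^dg_1g_2$, where $g_1$ is
coprime to $z(z^e-1)$ and all roots of $g_2$ are $e$-th roots of unity. Let
$s=\deg g_1$ and $k=\deg g_2$. Let $t$ be the exponent of the unit group $H$
of $\F_q[z]/(g_1)$. We have $t=1$ if $s=0$, and $t\le|H|<q^s$ otherwise.

Decompose $U\oplus\F_q=W_0\oplus W_1\oplus W_2$ into $\Psi$-stable
$\F_p$-subspaces, with $\Psi$ nilpotent on $W_0$, with $\Psi^e-1$ nilpotent on
$W_2$, and with both invertible on $W_1$. The subspace $0\oplus\F_q$ is killed
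by $\Psi^e-1$. Hence the projection to $U$ maps $W_0$ and $W_1$
isomorphically onto $\ker S^d$ and $\ker g_1(S)$, and maps $W_2$ onto
$\ker g_2(S)$. We get $\Psi^d=0$ on $W_0$, $\Psi^t=1$ on $W_1$ and
$(\Psi^e-1)^{k+1}=0$ on $W_2$. An orbit thus has at most
$$d+\lcm(t,ep^j)$$
elements, for any $j$ with $p^j>k$. We use $e\le p^{e-1}$ in each of the
following cases.

If $d\ge1$, take $j=k$. The bound is at most
$d+eq^{m-d}\le m+q^m/2\le q^m-1$.

If $d=0$ and $s,k\ge1$, take $j=k$. The bound is at most $tep^k<q^sq^k=q^m$.

If $k=m$ and $(p,m)\ne(2,2)$, take $j=m-1$. The bound is
$ep^{m-1}\le q^{m-1}$. If $k=m=p=2$, then $e\ge2$, and $j=2$ gives $4e<q^2$.

If $s=m$, take $j=0$. For irreducible $g_1$ we have $t=q^m-1$, as required.
Otherwise $H$ contains a copy of $(\F_q^*)^2$ (if $g_1$ has two coprime
non-constant factors) or of $(\Z/p\Z)^e$ (the elements $1+\lambda g^{r-1}$,
$\lambda\in\F_q$, if $g_1=g^r$ with $r\ge2$). Every cyclic subgroup of $H$
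then has index at least $\min(q-1,p^{e-1})\ge e$, whence $et\le|H|<q^m$.
\end{proof}

\section{The logarithm as a form of degree $p$}\label{sectlog}

For $C\in\K[[X]]$, let $\mu(C)$ be the element of $\m$ defined by
$$\tau\mu(C)=C^{p-1}\tau C\ .$$
This is the homogeneous form $\mu_p$ of \cite[Section 6]{B}. Formulae
(\ref{dp}), (\ref{frob}) and (\ref{chain}) show that
$$\mu(B)=\log_!(B)\ \hbox{ for }B\in1+\m,\qquad
\mu(A)=-A^{[p]}\ \hbox{ for }A\in\m\ .$$
For every $C=\sum\gamma_iX^i$ we have
\begin{equation}\label{sigmamu}
\sigma\mu(C)=\mu(\sigma C)-\gamma_1^pX\ .
\end{equation}
For $\gamma_0=1$ this is Proposition \ref{propsigma}. By homogeneity it holds
whenever $\gamma_0\ne0$. It therefore holds when the $\gamma_i$ are
indeterminates, and so in general.

\begin{prop}\label{propY}
Let $V\subset\K[[X]]$ be a subspace of dimension $n$ and let
$$\cY(V)=V^{(p)}+\K X+\sum_{C\in V}\K\mu(C)\ .$$
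Modulo $V^{(p)}$, the map $\mu$ is additive on $V$, and
$\dim\cY(V)\le\binom{n+p-1}p+2$. If $V$ is stable under all $\Lambda_r$, or
under all $\tL_r$, then so is $\cY(V)$.
\end{prop}

\begin{proof}
The series $\mu(C+C')-\mu(C)-\mu(C')$ and
$\sum_{0<i<p}\frac1p\binom piC^iC'^{p-i}$ have the same image under $\tau$, so
they differ by a constant. This proves additivity modulo $V^{(p)}$. As
$\mu(\lambda C)=\lambda^p\mu(C)$, it suffices to let $C$ run over a basis of
$V$, and Lemma \ref{lemdim} bounds the dimension.

For $1\le r<p$, formula (\ref{leibniz}) writes
$\Lambda_r\mu(C)=\Lambda_{r-1}(C^{p-1}\tau C)$ as an integral combination of
products of $p$ factors $\Lambda_jC$. Together with (\ref{sigmamu}), this
proves stability under all $\Lambda_r$. Taking $p$-th roots of coefficients
commutes with products and with $\mu$, so the same argument applies to the
$\tL_r$.
\end{proof}

\section{Proofs}\label{sectproofs}

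\begin{proof}[Proof of Theorem \ref{thmrat}]
Since $F_!(X)=F$, (i) implies (ii). Conversely, let $F$ and $A$ be rational
and let $b>0$ be the characteristic of $\K$. By (\ref{dp}), every series $C$
satisfies $(C-\epsilon(C))^b=0$ and is thus integral over $\K$. The algebra
$\cR$ generated by the shifts of $A$ is finitely generated, hence finitely
generated as a module. The module $\sum_j(\tau^jF)_!(A)\,\cR$ is therefore
finitely generated. It contains $F_!(A)$ and is $\tau$-stable by
(\ref{chain}).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thmrateff}]
If $V$ is spanned by the shifts of $A$, then $\exp_!(A)\cR(V)$ is
$\tau$-stable. If $V$ is spanned by the shifts of $B$, then
$\K\log_!(B)+V^{(p)}$ is $\tau$-stable. Lemma \ref{lemdim} gives both bounds.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thmalgeff}]
Let $n\ge1$. The bound for $\log_!$ is Proposition \ref{propY} with
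$V=\cK(B)$.

Every coefficient of $A\ne0$ is the constant term of an element of $\cK(A)$,
so $U=\cK(A)\cap\m$ has dimension $n-1$. Define $\Psi$ as in Lemma
\ref{lemorbit}, with $S=\sigma|_U$ and with $\ell$ the coefficient of $X$.
Then $(\sigma^fA,c_f)=\Psi^f(A,0)$ by (\ref{defAf}). The number of distinct
series $A_f$ is thus always at most $q^n$. It is at most
$\lcm(e,q^{n-1}-1)$ if $n\ge3$ and $(q,n)\ne(2,3)$. We conclude by Corollary
\ref{corker} and Lemma \ref{lemdim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmring}]
Let $p^k$ be the characteristic. If $B\in1+\m$ is automatic, then so is
$$\tau\log_!(B)=\sum_{0\le j<p^k}(1-B)^j\,\tau B$$
by Lemma \ref{lemauto}. Hence $\log_!$ preserves automaticity.

For $\exp_!$ we argue by induction on $|\K|$. If $\K$ is reduced, it is a
product of finite fields, and the bound just proved applies. Otherwise $\K$
has an ideal $I\ne0$ with $I^2=0$. Let $A\in\m$ be automatic. By induction,
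$\exp_!(A)$ is automatic modulo $I$. Lift its reduction coefficientwise by a
set-theoretic section $\K/I\to\K$ sending $1$ to $1$. This gives an automatic
series $B\in1+\m$. The series $C=A-\log_!(B)$ is automatic and has its
coefficients in $I$. Formula (\ref{bell}) gives $C^{[j]}=0$ for $j\ge2$.
Therefore
$$\exp_!(A)=B\exp_!(C)=B(1+C)$$
is automatic by Lemma \ref{lemauto}.

Finally, let $F=\sum\phi_jX^j$ satisfy $g(\tau)F=0$ with $g$ monic. Then
$t^j\mapsto\phi_j$ defines a linear form on the finite ring $\K[t]/(g(t))$.
Over this ring, $\exp_!(tA)=\sum t^jA^{[j]}$ is automatic. Applying the linear
form to its coefficients gives $F_!(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmalg}]
Assume (ii) and let $A\in\m$ be algebraic. If $F$ is rational and
$\K\subset\overline\F_p$, then $F$ and $A$ are defined over a finite field and
Theorem \ref{thmring} applies. For polynomials $F$ we must show that every
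$A^{[j]}$ is algebraic, and we may assume $\K$ perfect. For $j<p$ we have
$A^{[j]}=A^j/j!$. The series $A^{[p]}=-\mu(A)$ is algebraic by Theorem
\ref{christol} and Proposition \ref{propY}. For $0\le r<p$ we have the
universal identity
$$(A^{[p]})^{[k]}A^{[r]}=\binom{pk+r}r\prod_{i=1}^k\binom{pi-1}{p-1}\cdot
A^{[pk+r]}\ ,$$
whose numerical factor is $1$ modulo $p$. The claim follows by induction on
$j$, for all algebraic $A$ simultaneously.

Assume (i). Put $g_i=X^{(p+1)p^{2i}}$ and $G=\sum_{i\ge0}g_i$. (For $p=2$
this series occurs among the examples of \cite{B0}.) The equation
$G(X)=X^{p+1}+G(X^{p^2})$ shows that $G$ is algebraic. Since $g_i$ is the
shuffle product of $X^{p^{2i}}$ and $X^{p^{2i+1}}$, formulae (\ref{dp}) and
(\ref{frob}) give $g_i^{[r]}=0$ for $r\ge p$. So $G^{[k]}$ is the sum of the
products $\prod_ig_i^{[r_i]}$ with $0\le r_i<p$ and $\sum r_i=k$. Such a
product is a multiple of the monomial whose exponent has the digits
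$(p+1)r_i$ in base $p^2$. Its coefficient is $1$ if all $r_i\le1$. Setting
$w_k=\sum_{i<k}(p+1)p^{2i}$, we obtain for all $t\in\K$ and $j,k\ge0$:
\begin{equation}\label{test}
\hbox{the coefficient of $X^{p^{2j}w_k}$ in $F_!(tG)$ is $\phi_kt^k$.}
\end{equation}

Suppose $\K\subset\overline\F_p$. Then $\kappa(F_!(G))<\infty$, so the series
$\Lambda_1^{2j}F_!(G)$, $j\ge0$, are linearly dependent. Since
$p^{2j}w_k+w_j=w_{k+j}$, their coefficients of $X^{w_k}$ are the
$\phi_{k+j}$. Hence $F$ is rational.

Suppose now that $\K$ is not algebraic over $\F_p$. For every $t\in\K$,
Theorem \ref{christol} gives a non-trivial relation
$\sum_{j=0}^db_j\tL_0^{2j}F_!(tG)=0$ over the perfect closure of $\K$. By
(\ref{test}), all $\phi_kt^k$ are roots of the non-zero polynomial
$\sum_jb_j^{p^{2d}}z^{p^{2(d-j)}}$. Thus $\phi_kt^k$ takes only finitely many
values. If $F$ were not a polynomial, the case $t=1$ would give infinitely
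many $\phi_k$ equal to the same non-zero element. This contradicts the case
where $t$ is transcendental over $\F_p$.
\end{proof}

\section{Optimality of the bounds}\label{sectopt}

\subsection{Rational series}

\begin{proof}[End of the proof of Theorem \ref{thmrateff}]
We compute over $\F_{p^n}$. Choose a normal basis $\lambda_i=\lambda^{p^i}$,
$0\le i<n$, and put $y_i=1/(1-\lambda_iX)$. A monomial
$y^k=\prod y_i^{k_i}$ equals $1/(1-\nu_kX)$ with $\nu_k=\sum k_i\lambda_i$.
For $0\le k_i<p$ the $\nu_k$ are distinct, so these monomials are linearly
independent. The $y_i$ therefore generate the algebra
$\cR=\F_{p^n}[y_0,\dots,y_{n-1}]/(y_i^p-1)$. On it,
$\tau=\sum\lambda_iy_i\partial_i$, where $\partial_i=\partial/\partial y_i$.
For $b\in\F_{p^n}^*$ put $b_i=b^{p^i}$. The series
$$C_b=\sum_ib_iy_i=\sum_j\Tr(b\lambda^j)X^j$$
has coefficients in $\F_p$ and satisfies $\|C_b\|=n$.

Let $A=C_b$ with $b\ne0$ and $\Tr(b)=0$. Under the bijection
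$P\mapsto\exp_!(A)P$ from $\cR$ to $\exp_!(A)\cR$, the shift corresponds to
$\theta=\sum\lambda_i\theta_i$, where $\theta_i=y_i(\partial_i+b_i)$. The
$\theta_i$ commute, and induction on $j$ gives
$$\theta_i(\theta_i-1)\cdots(\theta_i-j+1)=y_i^j(\partial_i+b_i)^j\ .$$
For $j=p$ this reads $\theta_i^p-\theta_i=b_i^p$. Hence $\theta^{p^j}$ differs
from $\sum_i\lambda_i^{p^j}\theta_i$ by a scalar. The Moore matrix
$(\lambda_i^{p^j})_{0\le i,j<n}$ is invertible, so every $\theta_i$ is a
polynomial in $\theta$. The span of the $\theta^j1$ thus contains
$\prod_iy_i^{k_i}(\partial_i+b_i)^{k_i}1=\prod_i(b_iy_i)^{k_i}$ for every
$k$. It is all of $\cR$, and $\|\exp_!(A)\|=p^n$.

Let $B=C_b$ with $\Tr(b)=1$ and $\Tr(b^p\lambda)=1$. Such a $b$ exists
because $1$ and $\lambda^{1/p}$ are linearly independent over $\F_p$.
Expanding $B^{p-1}\tau B$ and integrating, we get
$$\log_!(B)=\hbox{constant}+X+\sum_{y^k\ \mathrm{mixed}}(p-1)!
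\prod_i\frac{b_i^{k_i}}{k_i!}\cdot\frac1{1-\nu_kX}\ .$$
This fraction has $\binom{n+p-1}p-n$ simple poles and a polynomial part of
degree $1$. Hence $\|\log_!(B)\|=\binom{n+p-1}p-n+2$.
\end{proof}

\subsection{A family of algebraic series}

In the rest of this section $\K=\F_q$, and $m=n-1$ satisfies $m\ge2$ and
$q^m>4$. We put $T=q^m-1$ and $L=\lcm(e,T)$.

Let $U=\F_{q^m}$, viewed as an $\F_q$-vector space. Choose a generator
$\zeta$ of $\F_{q^m}^*$, a non-zero vector $u_0\in U$ and a non-zero linear
form $\ell$ on $U$. On $V=\F_qv_0\oplus U$ define a linear form $\epsilon$ and
endomorphisms $M,N$ by
$$\epsilon(v_0)=1,\quad Mv_0=v_0,\quad Nv_0=u_0,\qquad
\epsilon(u)=0,\quad Mu=\zeta u,\quad Nu=\ell(u)v_0$$
for $u\in U$. Put $N_j=M^{-j}NM^j$. Given a basis $v_1,\dots,v_m$ of $U$, we
write $E_{ij}$ for the endomorphism sending $v_j$ to $v_i$ and killing the
other basis vectors of $V$.

\begin{lem}\label{lemsl}
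The $N_j$ generate the Lie algebra $\ssl(V)$. Their iterated brackets of
length at least two span $\ssl(V)$.
\end{lem}

\begin{proof}
For $Q=\sum Q_jz^j\in\F_q[z]$, the map $\sum Q_jN_j$ sends $v_0$ to
$Q(\zeta^{-1})u_0$ and $u\in U$ to $\ell(Q(\zeta)u)v_0$. The elements $\zeta$
and $\zeta^{-1}$ are not conjugate over $\F_q$, since $q^i+1<q^m-1$ for
$0\le i<m$. So $Q(\zeta)$ and $Q(\zeta^{-1})$ can be prescribed
independently, and the $N_j$ span the same space as the $E_{i0}$ and $E_{0i}$
with $i\ge1$. These generate $\ssl(V)$. The second assertion follows from
$[\ssl(V),\ssl(V)]=\ssl(V)$, which holds over every field for $n\ge3$.
\end{proof}

Put $M_0=M$, $M_1=MN$ and $M_r=0$ for $2\le r<p$. For $v\in V$, let $\pi(v)$
be the series whose coefficient of $X^k$ is
$\epsilon(M_{k_s}\cdots M_{k_0}v)$, where $k=\sum_{i\le s}k_ip^i$ in base $p$.
Leading zeros do not matter, since $\epsilon M=\epsilon$. We have
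$\Lambda_r\pi(v)=\pi(M_rv)$. The coefficient of $X$ in
$\pi(\lambda v_0+u)$ is $\ell(u)$.

\begin{lem}\label{lemperiod}
There is a non-zero $a\in U$ such that, for $A=\pi(a)$ and $c_f$ as in
(\ref{defAf}), the pairs $(\zeta^fa,c_f)$ and $(\zeta^{f'}a,c_{f'})$ are equal
exactly when $f\equiv f'\pmod L$.
\end{lem}

\begin{proof}
Take $S=M|_U$ in the proof of Lemma \ref{lemorbit}. Since $\zeta^e\ne1$, the
subspace $W_1$ is the graph of an $\F_p$-linear map $h:U\to\F_q$. Its
stability means that $h(\zeta u)=(h(u)+\ell(u))^p$. As
$\alpha_{p^f}=\ell(\zeta^fa)$, induction gives
$$c_f=h(\zeta^fa)-h(a)^{p^f}\ .$$
It thus suffices to find $a\ne0$ with $\F_p(h(a))=\F_q$. For $e=1$ any
$a\ne0$ will do.

Let $e>1$. Divide $z^e-1$ by the $e$-th cyclotomic polynomial and evaluate
the quotient at the Frobenius automorphism of $\F_q$. The kernel $Z$ of this
operator is a Frobenius-stable $\F_p$-subspace containing all proper
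subfields. It is the zero set of a non-zero polynomial of degree less than
$q$, so $Z\ne\F_q$. Since $\ell(u)=h(\zeta u)^{1/p}-h(u)$ and $\ell$ is onto,
some $h(a)$ lies outside $Z$.
\end{proof}

Fix such an $a$, put $A=\pi(a)\in\m$, and choose the basis of $U$ with
$v_1=a$. Let
$$R=\F_q[v_0,\dots,v_m]/(v_0^p-1,v_1^p,\dots,v_m^p)\supset V\ .$$
This algebra has dimension $p^n$. We extend $\epsilon$, $M$ and $\pi$ to
algebra homomorphisms on $R$; for $\pi$ this is possible by (\ref{frob}).
Every endomorphism $Y$ of $V$ extends to a derivation $D_Y$ of $R$. The
constant term of $\pi(P)$ is $\epsilon(P)$, and (\ref{leibniz}) gives
\begin{equation}\label{intertw}
\sigma\pi=\pi M,\qquad\Lambda_1\pi=\pi MD_N\qquad\hbox{on }R\ .
\end{equation}
The formula $\rho(Y)P=D_YP+(Ya)P$ defines a representation of the Lie algebra
$\mathfrak{gl}(V)$ on $R$. Explicitly,
$$\rho(E_{ij})=v_i\nabla_j,\qquad\nabla_1=\partial_1+1,\qquad
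\nabla_j=\partial_j\ \hbox{ for }j\ne1\ ,$$
where now $\partial_j=\partial/\partial v_j$.

\begin{lem}\label{lemD}
Let $\mathcal D$ be the unital associative algebra generated by
$\rho(\ssl(V))$. Then $\mathcal D1=R$. If $P\in R$ satisfies
$\epsilon(\mathcal DP)=0$, then $P=0$.
\end{lem}

\begin{proof}
We have $(v_0\nabla_1)^p=1$ and
$(v_0\nabla_2)(v_2\nabla_1)=(v_0\nabla_1)(v_2\nabla_2+1)$. So $\mathcal D$
contains $v_2\nabla_2$, and hence all $v_i\nabla_j$. By induction on the
degree, using the commutation relations, it contains $v^k\nabla^l$ for all
multi-indices with $|k|=|l|$. The first claim follows from
$v^k\nabla_1^{|k|}1=v^k$.

If $\epsilon(\mathcal DP)=0$, then
$\epsilon(\nabla^lP)=\epsilon(v_0^{|l|}\nabla^lP)=0$ for all $l$. Hence
$\epsilon(\partial^lP)=0$ for all $l$. Expanding $P$ in the monomials in
$v_0-1,v_1,\dots,v_m$ with exponents less than $p$, we find $P=0$.
\end{proof}

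\subsection{The exponential}

For $P\in R$ put $\iota_f(P)=\exp_!(A_f)\,\pi(M^fP)$. Since
$A_f=\pi(M^fa)+c_fX$, this depends only on $f$ modulo $L$. Let
$$W=\bigoplus_{f\in\Z/L\Z}R,\qquad\iota:W\longrightarrow\F_q[[X]],\qquad
\iota\big((P_f)_f\big)=\sum_f\iota_f(P_f)\ .$$

\begin{prop}\label{propexp}
The map $\iota$ is injective and its image lies in $\cK(\exp_!(A))$.
Consequently $\pi$ is injective on $R$, $\kappa(A)=n$ and
$\kappa(\exp_!(A))=p^nL$.
\end{prop}

\begin{proof}
We have
$$\Lambda_1\exp_!(A_f)=\exp_!(A_{f+1})\,\Lambda_1A_f=
\exp_!(A_{f+1})\big(\pi(M^{f+1}N_fa)+c_f\big)\ .$$
With (\ref{leibniz}), (\ref{intertw}) and $D_NM^f=M^fD_{N_f}$, this gives
$$\sigma\iota_f=\iota_{f+1},\qquad
\Lambda_1\iota_f=\iota_{f+1}\circ(\rho(N_f)+c_f)\ .$$
Let $\Sigma$ be the operator on $W$ moving the summand $f$ to the summand
$f+1$. Let $\Theta$ act on the summand $f$ by $\rho(N_f)+c_f$. Then
$\sigma\iota=\iota\Sigma$ and $\Lambda_1\iota=\iota\Sigma\Theta$. So
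$\ker\iota$ and $\iota^{-1}(\cK(\exp_!(A)))$ are stable under the algebra
$\mathcal B$ generated by $\Sigma$ and $\Sigma\Theta$. Since $\Sigma^L=1$,
this algebra contains $\Sigma^{-1}$ and $\Theta$. We show that it contains
the projections onto the summands.

For $Y\in\ssl(V)$, let $\widehat Y$ act on the summand $f$ by
$\rho(M^{-f}YM^f)$. The map $Y\mapsto\widehat Y$ is a Lie homomorphism. We
identify a function on $\Z/L\Z$ with the operator multiplying each summand by
the corresponding value. The element $\Sigma^{-j}\Theta\Sigma^j$ of
$\mathcal B$ is the sum of $\widehat{N_j}$ and the function
$f\mapsto c_{f+j}$. Functions commute with each other and with all
$\widehat Y$, so they disappear from brackets. By Lemma \ref{lemsl},
$\mathcal B$ contains $\widehat Y$ for every $Y\in\ssl(V)$. In particular, it
contains the function $\Theta-\widehat N$, which is $f\mapsto c_f$.

Let $v_i^*$ be the $i$-th coordinate form, with $i\ge1$. On the summand $f$,
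the operator $\widehat{E_{0i}}$ equals $v_0(\partial+v_i^*(\zeta^fa))$, where
$\partial$ is an $\F_q$-linear combination of
$\partial_1,\dots,\partial_m$. Here $\partial$ commutes with $v_0$, and
$\partial^p=0$, $v_0^p=1$. So the $p$-th power of $\widehat{E_{0i}}$ is the
function $f\mapsto v_i^*(\zeta^fa)^p$. By Lemma \ref{lemperiod}, the functions
found so far separate the points of $\Z/L\Z$. Hence $\mathcal B$ contains all
functions, including the projections.

Using $\mathcal B$, we can therefore isolate any component of a vector, move
it to the summand $0$, apply any element of $\mathcal D$, and move the result
to any summand. Since $\iota_0(1)=\exp_!(A)$ and $\mathcal D1=R$, we get
$\iota(W)\subset\cK(\exp_!(A))$. If $(P_f)_f\in\ker\iota$, we get
$\iota_0(\mathcal DP_f)=0$ for every $f$. Taking constant terms gives
$\epsilon(\mathcal DP_f)=0$, so $P_f=0$ by Lemma \ref{lemD}.

Thus $\kappa(\exp_!(A))\ge p^nL$, and $\pi$ is injective because $\iota_0$ is.
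The vectors $M^fa$ span $U$, and $M_1U=\F_qv_0$. Hence $\cK(A)=\pi(V)$ has
dimension $n$, and the upper bound gives $\kappa(\exp_!(A))=p^nL$.
\end{proof}

\subsection{The logarithm}

We now identify $R$ with its image under $\pi$. The next proposition
completes the proof of Theorem \ref{thmalgeff}.

\begin{prop}
Let $B=v_0+b$, where $b\in U$ and $\ell(\zeta^{-1}b)\ne0$. Then $\kappa(B)=n$
and $\kappa(\log_!(B))=\binom{n+p-1}p+2$.
\end{prop}

\begin{proof}
The series $\sigma^fB$ are the $v_0+u$ with $u\in U\setminus\{0\}$. They span
$V$, so $\cK(B)=V$. Put $\cK=\cK(\mu(B))\subset\cY(V)$. By (\ref{sigmamu}),
$$\sigma^f\mu(B)=\mu(\sigma^fB)-\ell(\zeta^{f-1}b)^pX\qquad(f\ge1)\ .$$
Taking $f=T$ shows that $\cK$ contains $X$, and hence $1=\Lambda_1X$. It then
contains all $\mu(\sigma^fB)$. By Proposition \ref{propY},
\begin{equation}\label{span}
\cK+V^{(p)}=\cY(V)\ .
\end{equation}

We work in $\overline\cY=\cY(V)/(\F_q+\F_qX)$, on which all $\Lambda_r$ act.
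Let $\overline\cK$ and $\overline V$ be the images of $\cK$ and $V^{(p)}$. We
have $X\notin R$, because $\sigma$ is injective on $R$. So the mixed
monomials in $v_0,\dots,v_m$ form a basis of $\overline V$.

On $\overline\cY$ we have $\sigma\mu(v)=\mu(Mv)$ and
$\Lambda_1\mu(v)=M(v^{p-1}Nv)$ for $v\in V$. In particular $\sigma^T=1$. For
$Y=N_j$, the operator $\delta_Y=\sigma^{-j-1}\Lambda_1\sigma^j$ preserves
$\overline\cK$ and satisfies
\begin{equation}\label{delta}
\delta_YP=D_YP\quad(P\in V^{(p)}),\qquad
\delta_Y\mu(v)=v^{p-1}Yv\quad(v\in V)\ .
\end{equation}
These formulae are compatible with linear combinations and with brackets,
since $D_Y(v^{p-1}Y'v)-D_{Y'}(v^{p-1}Yv)=v^{p-1}[Y,Y']v$. By Lemma
\ref{lemsl}, for every $Y\in\ssl(V)$ there is an operator $\delta_Y$ on
$\overline\cY$ which preserves $\overline\cK$ and satisfies (\ref{delta}).

Let $C=\sum_it_i\mu(v_i)+P$, where $P$ is a combination of mixed monomials.
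For $j\ne i$ we have
$$\delta_{E_{ji}}C=t_iv_i^{p-1}v_j+v_j\partial_iP\ .$$
As $\partial_iP$ has degree at most $p-2$ in $v_i$, this element of
$\overline V$ is non-zero if $t_i\ne0$. The $\mu(v_i)$ are therefore linearly
independent modulo $\overline V$, and $\dim\overline\cY=\binom{n+p-1}p$. By
(\ref{span}), the same computation shows that $\overline\cK$ contains a
non-zero $P\in\overline V$.

It remains to generate $\overline V$ from $P$ by the operators
$v_j\partial_i$ with $i\ne j$. This is the well-known irreducibility of
truncated symmetric powers, and we recall the argument. Choose a mixed
monomial $v^k$ of $P$ with $k_0$ minimal, and $i\ge1$ with $k_i>0$. Apply
$v_0\partial_j$ exactly $k_j$ times for each $j\ne0,i$, and apply
$v_0\partial_i$ exactly $k_i-1$ times. As $v_0^p=0$ in $\overline V$, the
result is $v_0^{p-1}u$, where $u\in U$ has a non-zero $i$-th coordinate. Since
$m\ge2$, the operators with both indices positive then produce all
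$v_0^{p-1}v_j$ with $j\ge1$. From these, the operators $v_j\partial_0$
produce non-zero multiples of all mixed monomials. Hence
$\overline V\subset\overline\cK$, and (\ref{span}) gives $\cK=\cY(V)$, of
dimension $\binom{n+p-1}p+2$.
\end{proof}

\section{Series in non-commuting variables}\label{sectnc}

We refer to \cite[Sections 8 and 9]{B} for the shuffle product, $\exp_!$ and
$\log_!$ on $\K\langle\!\langle X_1,\dots,X_k\rangle\!\rangle$. Let $\tau_i$
delete a final letter $X_i$ from each word ending in $X_i$ and kill all other
words. Let $\overline C$ be the smallest subspace containing $C$ and stable
under all $\tau_i$. By Sch\"utzenberger's theorem, $C$ is rational if and only
if $\overline C$ has finite dimension. The following statement improves
\cite[Theorem 10.1]{B}.

\begin{thm}
Let $\K$ be any field of characteristic $p$ and let $k\ge1$. A series
$A\in\K\langle\!\langle X_1,\dots,X_k\rangle\!\rangle$ without constant term
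is rational if and only if $\exp_!(A)$ is rational. If $A$ and $B$ have
constant terms $0$ and $1$, and $\dim\overline A=\dim\overline B=n$, then
$$\dim\overline{\exp_!(A)}\le p^n\qquad\hbox{and}\qquad
\dim\overline{\log_!(B)}\le\binom{n+p-1}p-n+2\ .$$
Both bounds are attained for every $n\ge2$.
\end{thm}

\begin{proof}
The shuffle algebra is commutative, the $\tau_i$ are derivations, and
(\ref{frob}) holds by \cite[Proposition 8.1]{B}. So the dimension bounds of
Lemma \ref{lemdim} remain valid. We have
$\tau_i\exp_!(A)=\exp_!(A)\,\tau_iA$ and $\tau_i\log_!(B)=B^{p-1}\tau_iB$.
The spaces $\exp_!(A)\cR(\overline A)$ and
$\K\log_!(B)+\overline B^{(p)}$ are thus stable under all $\tau_i$, which
proves the bounds and the equivalence. The examples for Theorem
\ref{thmrateff}, written in the variable $X_1$, attain the bounds.
\end{proof}

\end{document}
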